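\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{jetlemma}[theorem]{Jet Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Ga}{\mathbb G_{\mathrm a}}
\newcommand{\cO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title[First jets and rigid surfaces]{First jets and automorphism groups
of rigid affine surfaces}
\author{Claude}
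\date{Autonomous unpublished manuscript}

\keywords{Affine surface, automorphism group, ind-group,
locally nilpotent derivation, jet, dual graph}

\begin{abstract}
By a theorem of Perepechko and Zaidenberg, the identity component of the
automorphism group of a normal affine surface is algebraic exactly when the
surface carries no effective $\Ga$-action. It is then a torus of rank at most
two, and the boundary of any minimal completion tells whether this happens.
We give a short proof of the whole theorem. The main step works in every
dimension: a curve of automorphisms with the same $1$-jet at one point
produces a $\Ga$-action. The boundary criterion comes from a single fiber of
a $\PP^1$-fibration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\K$ of characteristic zero, with
additive group $\Ga$. Let $Y$ be an irreducible affine variety. Its
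automorphisms form an ind-group $\Aut(Y)$, see \cite{FK}, whose identity
component we denote by $\Aut^\circ(Y)$. The variety $Y$ is called
\emph{rigid} if $\Ga$ cannot act on it effectively.

Perepechko and Zaidenberg conjectured that $\Aut^\circ(Y)$ is a torus of rank
at most $\dim Y$ whenever $Y$ is rigid \cite[Conjecture~1.0.1]{PZ}; see
\cite{AG} and \cite{Kr} for earlier results in this direction. They settled
the case of normal surfaces. Non-normal surfaces were treated by Beldiev and
Perepechko \cite{BP}, and the general case by Perepechko
\cite[Theorem~1.2]{Pe}. The purpose of this note is to give a simpler proof
of the main theorem of \cite{PZ}.

\begin{theorem}[{\cite[Theorem~1.0.3]{PZ}}]\label{thm:main}
For a normal affine surface $Y$ we have the following.
\begin{enumerate}
\item[(a)] These three conditions are equivalent: $Y$ is rigid;
$\Aut^\circ(Y)$ is an algebraic torus of rank at most $2$; $\Aut^\circ(Y)$ is
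an algebraic group.
\item[(b)] Given any minimal NC-completion $(X,D)$ of $Y$, the conditions in
{\rm (a)} hold exactly when all extremal linear segments of the dual graph
$\Gamma(D)$ are admissible.
\end{enumerate}
\end{theorem}

The terms used in (b) are recalled in Definition~\ref{def:graph}.

The proof in \cite{PZ} rests on the birational geometry of weighted graphs.
Its central tool, the Graph Lemma, compares two arbitrary minimal completions
and is used for both (a) and (b). The simplest earlier proof of (a) that we
know is Perepechko's \cite[Sections~2--4]{Pe}, which does not address (b).
He expands a curve of automorphisms in Laurent series and considers its
logarithmic derivative. A multiple pole gives a locally nilpotent derivation,
and a simple pole gives a semisimple one. Most of the work goes into the
simple poles. By \cite{AG}, a rigid variety has a unique maximal torus $T$ of
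automorphisms. One shows that $T$ is central in $\Aut^\circ(Y)$, cancels each
simple pole by a cocharacter of $T$, and combines these local factorizations
over the complete curve to prove that the curve lies in $T$.

We take from \cite{Pe} the logarithmic derivative and the local nilpotency at
a multiple pole \cite[Lemma~3.4(iv)]{Pe}, which we reprove in a few lines.
The new point is to use only curves along which the $1$-jet at a point of $Y$
is constant. On such a curve simple poles do not occur. So we need no
semisimplicity statement, no theorem on maximal tori, no correction by
cocharacters and no passage from local to global. One point at infinity of
the curve suffices, and a dimension count finishes the proof.

Two classical ideas lie in the background. Peterzil and Steinhorn \cite{PS}
attached a one-dimensional subgroup to an unbounded curve in a group, and by
H.~Cartan's uniqueness theorem an automorphism of a bounded complex domain is
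determined by its $1$-jet at a point.

In (b), our construction of a $\Ga$-action from a non-admissible segment is
the usual one, as in \cite[Section~5]{PZ}. For the converse we replace the
Graph Lemma by a direct argument on the given completion. It is in the spirit
of the study of pencils of affine lines by Gizatullin \cite{Gi} and Dubouloz
\cite{Du}. No result of \cite{PZ} or \cite{Pe} is assumed. We do not treat
the further results of these papers, on inner transformations, minimal models
of graphs and semirigid varieties.

Section~\ref{sec:families} collects standard facts on $\Aut(Y)$.
Sections~\ref{sec:jets} and~\ref{sec:graphs} deal with (a) and (b),
respectively, and are independent of each other. They are combined in
Section~\ref{sec:main}. The steps are as follows.
\begin{itemize}
\item A curve in $\Aut(Y)$ with constant $1$-jet yields a $\Ga$-action, see
Jet Lemma~\ref{lem:jet}.
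\item For rigid $Y$ the $1$-jet map therefore has finite fibers on every
algebraic subset of $\Aut(Y)$. Its target is finite-dimensional, so
$\Aut^\circ(Y)$ is an algebraic group, and hence a torus, see
Proposition~\ref{prop:torus}.
\item A non-admissible extremal linear segment can be modified so that its
tip has weight zero. This gives a $\Ga$-action, see
Proposition~\ref{prop:to-action}.
\item A $\Ga$-action gives a pencil with a member supported on $D$. By
minimality this member lies in an extremal linear segment, which then cannot
be negative definite, see Proposition~\ref{prop:to-segment}.
\end{itemize}

\section{Algebraic families of automorphisms}\label{sec:families}

In this section and the next, $Y$ is any irreducible affine variety and
$A=\cO(Y)$. We identify $\Aut(Y)$ with the automorphism group of the
$\K$-algebra $A$. Tensor products are taken over $\K$.

\subsection{Algebraic subsets}
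We recall the ind-structure on $\Aut(Y)$, see \cite[Theorem~5.1.1]{FK}. The
group is a union of affine varieties $V_1\subset V_2\subset\cdots$, possibly
reducible, each closed in the next. A subset is closed if it meets every
$V_d$ in a closed set. Multiplication and inversion restrict to morphisms
from $V_d\times V_d$ and from $V_d$ to some $V_e$, and the action
$V_d\times Y\to Y$ is a morphism. A subset or a subgroup of $\Aut(Y)$ is
\emph{algebraic} if it is a closed subset of some $V_d$.

Let $V$ be an algebraic subset. For each $a\in A$ there are finitely many
linearly independent $a_i\in A$ and functions $f_i\in\cO(V)$ such that
\begin{equation}\label{eq:family}
g(a)=\sum_i f_i(g)\,a_i\qquad\text{for all } g\in V.
\end{equation}
The rule $a\mapsto\sum_i a_i\otimes f_i$ defines an automorphism $\phi_V$ of
the $\cO(V)$-algebra $A\otimes\cO(V)$. Its inverse is obtained in the same
way from $g^{-1}(a)$.

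The following lemma goes back to Ramanujam \cite{Ra}.

\begin{lemma}\label{lem:bounded}
If the dimensions of the algebraic subsets of $\Aut(Y)$ are bounded, then
$\Aut^\circ(Y)$ is an affine algebraic group.
\end{lemma}

\begin{proof}
Among the irreducible algebraic subsets containing the identity choose one,
$G$, of maximal dimension. If $W$ is any such subset, then so is
$\overline{GW}\supset G$. Hence $W\subset GW\subset G$. Taking $W=G^{-1}$ we
see that $G$ is a subgroup. Next take $W=v^{-1}V$, where $V$ is an
irreducible component of $V_d$ and $v\in V$. We get $V\subset vG$, so $V$ is
either contained in $G$ or disjoint from it. Thus $G$ is open and closed in
$\Aut(Y)$. Being connected, it equals $\Aut^\circ(Y)$.
\end{proof}

\subsection{Locally nilpotent derivations}
We use two basic facts from \cite[Chapter~1]{Fr}. First, effective
$\Ga$-actions on $Y$ correspond, via the exponential, to nonzero locally
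nilpotent derivations $\partial$ of $A$. Second, such a $\partial$ has a
local slice: there is $s\in A$ with
\begin{equation}\label{eq:slice}
0\ne f:=\partial s\in R:=\ker\partial,\qquad\text{and then}\qquad A_f=R_f[s]
\end{equation}
is a polynomial ring in $s$ over $R_f$. The next lemma is standard, cf.\
\cite[Corollary~1.2]{FZ}.

\begin{lemma}\label{lem:nonrigid}
If $\dim Y\ge2$ and $Y$ is not rigid, then $\Aut^\circ(Y)$ is not algebraic.
\end{lemma}

\begin{proof}
By \eqref{eq:slice}, $R$ has transcendence degree $\dim Y-1\ge1$, so
$\dim_\K R=\infty$. For $h\in R$ the derivation $h\partial$ is locally
nilpotent, and $\exp(h\partial)\in\Aut^\circ(Y)$ sends $s$ to $s+hf$. These
elements span an infinite-dimensional space. So \eqref{eq:family} cannot hold
for $V=\Aut^\circ(Y)$ and $a=s$.
\end{proof}

\section{The Jet Lemma and automorphisms of rigid varieties}\label{sec:jets}

\subsection{The Jet Lemma}
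Fix any maximal ideal $\mm\subset A$. The \emph{$1$-jet} of $g\in\Aut(Y)$ is
the algebra homomorphism
\[
j(g)\colon A\to A/\mm^2,\qquad a\mapsto g(a)+\mm^2 .
\]

\begin{jetlemma}\label{lem:jet}
If $j$ is constant on an irreducible algebraic curve $C\subset\Aut(Y)$, then
$A$ has a nonzero locally nilpotent derivation.
\end{jetlemma}

\begin{proof}
Choose $u\in A$ such that $g(u)$ depends on $g\in C$. One of the coefficients
of $g(u)$ in \eqref{eq:family} is nonconstant, so it has a pole at some point
of the smooth projective model of $C$. Expansion in a local parameter $t$ at
this point embeds $\cO(C)$ in $\LL=\K((t))$. Then $\phi_C$ extends to an
$\LL$-automorphism $\phi$ of $A_\LL=A\otimes\LL\subset A((t))$, and
\[
\phi(u)=t^{-k}b+\cdots\qquad\text{with } k>0 \text{ and } 0\neq b\in A.
\]
Here and below the dots stand for terms of higher order in $t$.

\smallskip
\emph{Step 1: the derivation.} Consider the $\K$-derivations
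\[
\theta=t\frac{d}{dt},\qquad \nabla=\phi\,\theta\,\phi^{-1},\qquad
\delta=\nabla-\theta
\]
of $A_\LL$, where $\theta$ vanishes on $A$. Since $\theta$ and $\nabla$ agree
on $\LL$, the derivation $\delta$ is $\LL$-linear. Since $\nabla$ vanishes on
$\phi(A)$,
\begin{equation}\label{eq:ode}
\delta(\phi(a))=-\theta(\phi(a))\qquad\text{for all } a\in A.
\end{equation}
As $j$ is constant on $C$, we have $\phi(a)\in A+\mm^2\otimes\LL$. So the
right side of \eqref{eq:ode} lies in $\mm^2\otimes\LL$. Because $\phi(A)$
spans $A_\LL$ over $\LL$, it follows that
$\delta(A_\LL)\subset\mm^2\otimes\LL$.

The algebra $A$ is finitely generated, so there is a least integer $p\ge0$
with $t^p\delta(A)\subset A[[t]]$. Let $\partial(a)$ be the constant term of
$t^p\delta(a)$. Then $\partial$ is a derivation of $A$ with
$\partial(A)\subset\mm^2$, and $\partial\ne0$ if $p>0$. Moreover,
\begin{equation}\label{eq:leading}
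\delta(x)=t^{r-p}\,\partial(c)+\cdots\qquad\text{for }
x=t^rc+\cdots\in A_\LL,\quad c\in A .
\end{equation}
Indeed, $x$ is a finite sum $\sum f_ia_i$ with $f_i\in t^r\K[[t]]$ and
$a_i\in A$, and $\delta(x)=\sum f_i\,\delta(a_i)$.

\smallskip
\emph{Step 2: $p>0$.} Suppose that $p=0$. Comparing the coefficients of
$t^{-k}$ in \eqref{eq:ode} for $a=u$ gives $\partial(b)=kb$. By the Leibniz
rule, $\partial(\mm^n)\subset\mm^{n+1}$ for all $n\ge0$. Hence
$b=k^{-n}\partial^n(b)\in\mm^n$ for all $n$. But $\bigcap_n\mm^n=0$ in the
Noetherian domain $A$, by Krull's intersection theorem. This contradicts
$b\neq0$. So $p>0$ and $\partial\neq0$.

\smallskip
\emph{Step 3: $\partial$ is locally nilpotent} (cf.\
\cite[Lemma~3.4(iv)]{Pe}). Let $a\in A$. Since $p>0$ and $\theta$ does not
lower the order in $t$, formula \eqref{eq:leading} also holds with
$\nabla=\delta+\theta$ in place of $\delta$. Therefore
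\[
\nabla^n(a)=t^{-np}\,\partial^n(a)+\cdots .
\]
On the other hand, write $a=\sum f_i\,\phi(a_i)$ with $f_i\in\LL$ and
$a_i\in A$. Then
\[
\nabla^n(a)=\sum\theta^n(f_i)\,\phi(a_i)
\]
has order at least $\min_i(\ord f_i+\ord\phi(a_i))$. This bound does not
depend on $n$, so $\partial^n(a)=0$ for large $n$.
\end{proof}

\subsection{Rigid varieties}

\begin{proposition}[{cf.\ \cite[Theorem~1.2]{Pe}}]\label{prop:torus}
If $Y$ is rigid, then $\Aut^\circ(Y)$ is a torus of rank at most $\dim Y$.
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_N$ generate $A$. The jet $j(g)$ is determined by its values
on the $x_i$, so we may view it as a point of the finite-dimensional vector
space $J=(A/\mm^2)^N$. For an algebraic subset $V\subset\Aut(Y)$ the map
$j\colon V\to J$ is a morphism, by \eqref{eq:family}. By the Jet Lemma its
fibers contain no curve. Hence $\dim V\le\dim J$, and
Lemma~\ref{lem:bounded} shows that $G=\Aut^\circ(Y)$ is a connected affine
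algebraic group.

As $G$ has no subgroup isomorphic to $\Ga$, a Borel subgroup of $G$ has
trivial unipotent part, and so is a torus. A connected affine algebraic group
with a nilpotent Borel subgroup coincides with that subgroup
\cite[Section~21.4]{Hu}. Thus $G$ is a torus, say of rank $r$. It acts
faithfully on $A$, so $A$ contains $r$ eigenvectors with linearly independent
weights. Distinct monomials in them have distinct weights. Hence they are
algebraically independent, and $r\le\dim Y$.
\end{proof}

\section{\texorpdfstring{$\PP^1$}{P1}-fibrations and extremal segments}
\label{sec:graphs}

From now on $Y$ is a normal affine surface, and again $A=\cO(Y)$.

\subsection{Completions and fibers}
We follow the terminology of \cite{PZ}.

\begin{definition}\label{def:graph}
An \emph{NC-completion} $(X,D)$ of $Y$ consists of a normal projective
surface $X$ and a reduced curve $D$ in its smooth locus, with at worst nodes,
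such that $Y=X\setminus D$. The \emph{dual graph} $\Gamma(D)$ has a vertex of
weight $C^2$ for each component $C$ of $D$ and an edge for each node. The
\emph{degree} of $C$ is the number of edges at $C$, a loop counting twice.
\begin{itemize}
\item We call $C$ \emph{superfluous} if it is a smooth rational $(-1)$-curve
of degree at most $2$. These are the $(-1)$-curves in $D$ whose contraction
preserves normal crossings. The completion is \emph{minimal} if there are
none.
\item A \emph{branch vertex} is a component that is non-rational or has
degree at least $3$. A \emph{tip} is a rational component of degree at
most $1$.
\item Deleting the branch vertices splits $\Gamma(D)$ into connected pieces,
called \emph{segments}. A segment that contains a tip is a chain of smooth
rational curves, and is called an \emph{extremal linear segment}. It is
\emph{admissible} if none of its weights exceeds $-2$.
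\end{itemize}
\end{definition}

\begin{remark}
In \cite{PZ} tips are defined to have degree exactly $1$. Since $D$ is
connected, this matters only when $D$ is a single smooth rational curve. That
curve has to count as an extremal linear segment for
Theorem~\ref{thm:main}(b) to hold, as a line in $\PP^2$ shows.
\end{remark}

\begin{convention}
We replace $X$ by its minimal resolution, which changes nothing near $D$.
Thus $X$ is smooth and $Y'=X\setminus D$ is a resolution of $Y$. Since $Y$ is
normal, $\cO(Y')=A$. Since $Y$ is affine, $Y'$ contains only finitely many
complete irreducible curves.
\end{convention}

A \emph{$\PP^1$-fibration} is a morphism from a smooth projective surface
onto a smooth curve with general fiber $\PP^1$. We use the following
classical facts. (Those stated in the references over $\mathbb C$ carry over
to $\K$ by the Lefschetz principle.)
\begin{enumerate}
\item[(F1)] A smooth rational curve $C$ with $C^2=0$ on a smooth projective
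surface is a fiber of a $\PP^1$-fibration \cite[Proposition~V.4.3]{BHPV}.
A $\PP^1$-fibration is a product over a dense open subset of its base
\cite[Theorem~III.4]{Be}.
\item[(F2)] The support of any fiber of a $\PP^1$-fibration is a tree of
smooth rational curves with normal crossings. A reducible fiber contains a
$(-1)$-curve, and contracting such a curve gives again a $\PP^1$-fibration
\cite[Chapter~3, Section~1.4]{Mi}.
\end{enumerate}

\begin{lemma}\label{lem:fiber}
Let $\Delta$ be a normal crossing curve formed by a section $S$ of a
$\PP^1$-fibration and some components of fibers. Then every reducible fiber
$F$ supported on $\Delta$ contains a superfluous component of $\Delta$.
\end{lemma}

\begin{proof}
Take a $(-1)$-curve $E$ in $F$. By (F2) the fiber still has normal crossings
after $E$ is contracted, so $E$ meets at most two other components of $F$. If
$E$ meets $S$, then $E$ has multiplicity $1$ in $F$. In that case
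$E\cdot(F-E)=1$, and $E$ meets only one other component of $F$. In both cases
$E$ has degree at most $2$ in $\Gamma(\Delta)$.
\end{proof}

\subsection{From a segment to an action}
The following argument is well known; cf.\ \cite[Examples~2.11]{FKZ} for its
first half and \cite[Lemma~1.6]{FZ} for the second.

\begin{proposition}\label{prop:to-action}
If $(X,D)$ is minimal and $\Gamma(D)$ has a non-admissible extremal linear
segment, then $Y$ is not rigid.
\end{proposition}

\begin{proof}
By minimality, no weight in the segment equals $-1$. So $D$ contains a chain
$C_1,\dots,C_n$ of smooth rational curves of degree at most $2$ in which
$C_1$ is a tip and $C_n^2\ge0$. We now modify the completion, giving up
minimality.

Blow up a point of $C_n$ that is not on $C_{n-1}$, choosing a node of $D$ if
possible (for $n=1$ put $C_0=\emptyset$). This lowers $C_n^2$ by one. The
degrees in the chain stay at most $2$, and $C_1$ stays a tip. So we may
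assume that $C_n^2=0$. If $n>1$, make one more such blowup and contract the
proper transform of $C_n$. The exceptional curve takes the place of $C_n$ and
has weight $0$, while $C_{n-1}^2$ grows by one. Repeating this we reach
$C_{n-1}^2\ge0$, and we can replace $n$ by $n-1$. In the end we obtain a
completion with a tip $C$ of weight $0$.

By (F1), $C$ is a fiber of a $\PP^1$-fibration $\pi\colon X\to\bar B$.
A general fiber is not contained in $Y'$, so $0<C\cdot D\le1$. Thus $D$
consists of a section and components of fibers. The curve
$B=\bar B\setminus\pi(C)$ is affine and contains $\pi(Y')$, so
$\cO(B)\subset A$. By (F1) there is a nonzero $f\in\cO(B)$ such that the part
of $Y'$ over $B_f=\{f\ne0\}$ is $B_f\times\A^1$. Hence $A_f=\cO(B)_f[s]$ is a
polynomial ring in one variable $s$. For large $N$ the locally nilpotent
derivation $f^N\,d/ds$ of $A_f$ sends a finite set of generators of $A$ into
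$A$. It restricts to a nonzero locally nilpotent derivation of $A$.
\end{proof}

\subsection{From an action to a segment}

\begin{proposition}\label{prop:to-segment}
If $(X,D)$ is minimal and $Y$ is not rigid, then $\Gamma(D)$ has a
non-admissible extremal linear segment.
\end{proposition}

\begin{proof}
\emph{Step 1: a fiber at infinity.} By \eqref{eq:slice}, $Y$ contains the
open set $Z\times\A^1$, where $Z=\Spec R_f$ is a normal, hence smooth, affine
curve. Let $\bar B$ be the smooth completion of $Z$. Choose a nonconstant
$h\in R$, and let $B\subsetneq\bar B$ be the complement of its poles. The
ring $\cO(B)$ is integral over $\K[h]$, so it lies in the normal ring $A$.
Therefore the projection to $Z$ extends to a rational map
$X\dashrightarrow\bar B$ that is regular on $Y'$ and sends $Y'$ to $B$.

Blowing up successively the base points of this map, if any, we get morphisms
$\sigma\colon\widetilde X\to X$ and $\pi\colon\widetilde X\to\bar B$. The
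reduced curve $\widetilde D=\sigma^{-1}(D)$ has normal crossings. A general
fiber of $\pi$ is smooth, is the closure of a line $\{z\}\times\A^1$, and is
not contained in $Y'$. So it is a $\PP^1$ that meets $\widetilde D$ in
exactly one point. Thus $\widetilde D$ consists of a section $S$ and
components of fibers. Let $F$ be the fiber over a point of
$\bar B\setminus B$. It is supported on $\widetilde D$.

By (F2) the components of $F+S$ form a tree, which we root at $S$. No other
component of $\widetilde D$ meets $F$. Call a component of $F$ \emph{old} if
$\sigma$ does not contract it. Old components exist, because $F^2=0$ whereas
the exceptional locus of $\sigma$ is negative definite.

The preimage in $\widetilde X$ of a base point on $X$ is connected and is not
contracted by $\pi$. So it contains $S$. Hence every exceptional curve of
$\sigma$ is joined to $S$ by a path of exceptional curves. Such a path cannot
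pass through an old component. Consequently,
\begin{equation}\label{eq:old}
\text{all descendants of an old component are old.}
\end{equation}

\smallskip
\emph{Step 2: old components have degree at most $2$ in
$\Gamma(\widetilde D)$.} Suppose that an old component $C$ has degree at
least $3$. Let $W$ consist of $C$ and its descendants. By \eqref{eq:old}, a
descendant of $C$ is old and so are all its neighbors. Thus $\sigma$ is an
isomorphism near it, and it is not superfluous because $(X,D)$ is minimal.
The curve $C$ is not superfluous either, in view of its degree.

The fiber $F$ contains $W$ and so is reducible. By Lemma~\ref{lem:fiber} it
has a superfluous component $E$, and $E\notin W$. Contract $E$. This does not
affect the descendants of $C$, which are disjoint from $E$. Nor does it
change the degree of $C$: if $E$ meets $C$, then $E$ is the parent of $C$,
and $C$ becomes attached to the parent of $E$. So the new fiber still
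contains $W$, and still no member of $W$ is superfluous. We can therefore
repeat the contraction indefinitely, which is absurd.

\smallskip
\emph{Step 3: the segment.} The divisor $M=\sigma_*F$ is effective and
nonzero. Its support $\sigma(F)$ is connected and consists of the images of
the old components. A blowup never lowers the degree of a vertex, so by
Step~2 these images are rational curves of degree at most $2$ in $\Gamma(D)$.
Hence they all lie in one segment $L$. An old component farthest from $S$ has
no descendants, by \eqref{eq:old}. It has degree $1$, and so its image is a
tip. Thus $L$ is an extremal linear segment, say $C_1,\dots,C_n$.

Write $M=\sum m_iC_i$. As $F$ is nef, the projection formula gives
$M^2=\sigma^*M\cdot F\ge0$. If $L$ were admissible, we would have
\[
M^2\le-2\sum_{i=1}^n m_i^2+2\sum_{i=1}^{n-1}m_im_{i+1}
=-m_1^2-m_n^2-\sum_{i=1}^{n-1}(m_i-m_{i+1})^2<0 .
\]
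So $L$ is not admissible.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $Y$ is rigid, then $\Aut^\circ(Y)$ is a torus of rank at most $2$ by
Proposition~\ref{prop:torus}. A torus is an algebraic group. If
$\Aut^\circ(Y)$ is an algebraic group, then $Y$ is rigid by
Lemma~\ref{lem:nonrigid}. This proves (a).

By Propositions~\ref{prop:to-action} and~\ref{prop:to-segment}, $Y$ is rigid
exactly when all extremal linear segments of $\Gamma(D)$ are admissible.
Together with (a), this proves (b).
\end{proof}

\end{document}
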